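\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{introBM}{Theorem \ref{thm:BM}}
\newtheorem*{introBoundary}{Theorem \ref{thm:boundary}}
\newtheorem*{introIneq}{Theorem \ref{thm:ineq}}
\numberwithin{equation}{section}

\renewcommand\emptyset{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bal}{\boldsymbol{\alpha}}
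\newcommand{\Ehr}{\mathrm{Ehr}}
\newcommand{\boxx}[1]{\mathrm{Box}(#1)}

\begin{document}

\title{Decomposing rational $h^*$-polynomials by layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h^*$-polynomial of a rational polytope is the numerator of the series that counts lattice points in its dilates. Beck, Braun, and Vindas-Mel\'endez proved two decomposition formulas for it, and deduced rational versions of Stapledon's symmetric decomposition and of the Hibi and Stanley inequalities. We derive all of these results from one tiling identity. We cut the cone over the polytope into translates of its boundary and count each layer after a small generic shift. Only maximal simplices then contribute, and both nonnegativity and symmetry can be read off. The proof uses no theory of $h$-vectors, no half-open triangulations, and no reciprocity theorem.
\end{abstract}

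\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subset\R^d$ be a rational polytope of dimension $d\ge1$, and let $q$ be its \emph{denominator}, the least positive integer for which $qP$ has integral vertices. By a theorem of Ehrhart~\cite{Ehrhart}, the \emph{Ehrhart series} of $P$ has the form
\[
\Ehr(P;z):=\sum_{t\ge0}\bigl|tP\cap\Z^d\bigr|\,z^t=\frac{h^*(P;z)}{(1-z^q)^{d+1}}
\]
for a polynomial $h^*(P;z)=\sum_i h^*_iz^i$, called the \emph{$h^*$-polynomial} of $P$.

We give a short proof of the main results of Beck, Braun, and Vindas-Mel\'endez \cite[Theorems 3.2, 4.4, 4.7, and 4.8]{BBV}. The first two extend formulas of Betke--McMullen~\cite{BM} and Stapledon~\cite{Stapledon} from lattice polytopes to rational ones. In both, $h^*(P;z)$ is taken with respect to the denominator $q$ of the triangulation. The remaining notation is explained in Sections~\ref{sec:setup} and~\ref{sec:layersetup}.

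\begin{introBM}
Every triangulation $T$ of $P$ with denominator $q$ satisfies
\[
h^*(P;z)=\sum_{\Omega\in T}B(\Omega;z)\,h(\Omega;z^q).
\]
\end{introBM}

\begin{introBoundary}
If $T$ is a triangulation of $\partial P$ with denominator $q$, and $\ba$ is an interior lattice point of $\ell P$ for some $\ell\in\Z_{>0}$, then
\[
h^*(P;z)=\frac{1-z^q}{1-z^\ell}\sum_{\Omega\in T}\bigl(B(\Omega;z)+B(\Omega';z)\bigr)\,h(\Omega;z^q).
\]
\end{introBoundary}

The third result is the \emph{$a/b$-decomposition} (Theorem~\ref{thm:ab}). For the least possible $\ell$, it writes $(1+z+\dots+z^{\ell-1})\,h^*(P;z)$ as $a(z)+z^\ell b(z)$, where $a$ and $b$ are symmetric polynomials with nonnegative coefficients. It yields the fourth result, whose case $q=1$ is due to Hibi~\cite{Hibi} and Stanley~\cite{Stanley}.

\begin{introIneq}
If $P$ has denominator $q$ and $s=\deg h^*(P;z)$, then for all $i\ge0$,
\begin{align*}
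h^*_0+\dots+h^*_{i+1}&\ge h^*_{q(d+1)-1}+\dots+h^*_{q(d+1)-1-i}\,,\\
h^*_s+\dots+h^*_{s-i}&\ge h^*_0+\dots+h^*_i\,.
\end{align*}
\end{introIneq}

The proofs of the $a/b$-decomposition in \cite{Stapledon,BBV} rely on the nonnegativity of the polynomials $h(\Omega;z)$, the Dehn--Sommerville relations, and Ehrhart--Macdonald reciprocity. The simplest earlier proof that we know is that of Bajo and Beck~\cite{BajoBeck}. They build a half-open triangulation of $\partial P$ by a visibility construction, compare each half-open simplex with a pyramid over it, and then use reciprocity to prove the symmetry of $a$ and of $b$.

The proof below needs none of these tools. We slice the cone over $P$ into translates of its boundary, which we call layers. The lattice points of a layer are exactly those of a thickened and slightly shifted copy of it. For a generic shift, the tiling identity behind the two formulas above loses all its terms except those with $h(\Omega;z)=1$. What remains counts lattice points in centrally symmetric parallelepipeds. This gives nonnegativity and symmetry for $a$ and $b$ at once (Proposition~\ref{prop:layer}). Reciprocity, and the value of $\deg h^*(P;z)$, come out as consequences.

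The ingredients have precedents. Shifting a cone generically and reflecting its parallelepipeds is the ``irrational'' method of Beck and Sottile~\cite{BeckSottile}; the step taken here is to apply it to one layer at a time. Grading lattice points by a piecewise linear function, and the symmetry this produces, appear in Stapledon's weighted Ehrhart theory~\cite{StapledonWeighted}. Beck, Elia, and Rehberg \cite[Section~5]{BER} used a related refinement for the case $\ell=1$ of the $a/b$-decomposition. The interpretation of $a$ in terms of $\partial P$ is in~\cite{BajoBeck}. Finally, Lemma~\ref{lem:tiling} is the familiar splitting into integer and fractional parts (see \cite{BM,Payne} and \cite[Section~4]{BBV}), with a Minkowski summand added.

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:BM} contains the tiling identity and Theorem~\ref{thm:BM}. The other three theorems are proved in Section~\ref{sec:layers}, and Section~\ref{sec:applications} gives two applications.

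\section{Set-Up and Notation}\label{sec:setup}

Let $C:=\{(t\bp,t):\bp\in P,\ t\ge0\}\subset\R^{d+1}$ be the cone over $P$. The \emph{height} $u(\bv)$ of a point $\bv\in\R^{d+1}$ is its last coordinate. For a subset $X$ of a translate of $C$, define the formal Laurent series
\[
\sigma(X):=\sum_{\bv\in X\cap\Z^{d+1}}z^{u(\bv)}.
\]
Thus $\Ehr(P;z)=\sigma(C)$. The map $\sigma$ is additive on disjoint unions, and $\sigma(\bv+X)=z^{u(\bv)}\sigma(X)$ for $\bv\in\Z^{d+1}$.

A \emph{triangulation} $T$ of $P$ or of $\partial P$ is a geometric simplicial complex with that union. It includes the empty face. Its vertices are assumed rational, and its \emph{denominator} is the least positive integer $q$ that makes them all integral. Beyond the description of $C$ by its facet inequalities, the only fact we quote is that every polytope, and hence its boundary, has a triangulation with no new vertices \cite[Theorem~3.1]{BeckRobins}. Such a triangulation has the same denominator as $P$.

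For linearly independent $\bW\subset\Z^{d+1}$, put
\[
\boxx{\bW}:=\Bigl\{\sum_{\bw\in\bW}\lambda_\bw\bw:\ 0<\lambda_\bw<1\Bigr\},
\]
so that $\boxx{\emptyset}=\{\bzero\}$. A face $\Omega\in T$ has $|\Omega|:=\dim\Omega+1$ vertices $\bp$, and we let $\bW_\Omega$ be the set of the corresponding lattice points $(q\bp,q)$. We write $\boxx{\Omega}:=\boxx{\bW_\Omega}$. The \emph{box polynomial} of $\Omega$ is $B(\Omega;z):=\sigma(\boxx{\Omega})$.

Set $e:=d+1$ if $T$ triangulates $P$, and $e:=d$ if $T$ triangulates $\partial P$. The \emph{$h$-polynomial} of $\Omega$ is
\[
h(\Omega;z):=\sum_{\Omega\subseteq\Delta\in T}z^{|\Delta|-|\Omega|}(1-z)^{e-|\Delta|}.
\]
If $|\Omega|=e$, the sum has a single term and $h(\Omega;z)=1$. We need nothing else about these polynomials.

\section{The Rational Betke--McMullen Formula}\label{sec:BM}

Let $T$ be a triangulation of $P$ or $\partial P$ with denominator $q$, and let $K$ be $C$ or $\partial C$ accordingly.

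\begin{lemma}\label{lem:tiling}
Let $S\subset\R^{d+1}$ be a bounded set such that the translates $K+\bs$, for $\bs\in S$, are pairwise disjoint. Then
\[
(1-z^q)^e\,\sigma(K+S)=\sum_{\Omega\in T}\sigma\bigl(\boxx{\Omega}+S\bigr)\,h(\Omega;z^q).
\]
\end{lemma}

\begin{proof}
Each point of $K$ is uniquely of the form $\sum_{\bw\in\bW_\Delta}\lambda_\bw\bw$ with $\Delta\in T$ and all $\lambda_\bw>0$. The nonintegral coefficients single out a face $\Omega\subseteq\Delta$. Taking $n_\bw=\lfloor\lambda_\bw\rfloor$, we see that $K$ is the disjoint union of the sets
\[
\boxx{\Omega}+\sum_{\bw\in\bW_\Delta}n_\bw\bw\,,
\]
where $\Omega\subseteq\Delta\in T$, and the integers $n_\bw$ satisfy $n_\bw\ge0$ on $\bW_\Omega$ and $n_\bw\ge1$ on $\bW_\Delta\setminus\bW_\Omega$. By hypothesis, these sets stay disjoint when we add $S$. Every $\bw$ is a lattice point of height $q$, so summing the geometric series gives
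\[
\sigma(K+S)=\sum_{\Omega\subseteq\Delta\in T}\sigma\bigl(\boxx{\Omega}+S\bigr)\,\frac{z^{q(|\Delta|-|\Omega|)}}{(1-z^q)^{|\Delta|}}\,.
\]
Now multiply by $(1-z^q)^e$.
\end{proof}

\begin{theorem}\label{thm:BM}
Every triangulation $T$ of $P$ with denominator $q$ satisfies
\[
h^*(P;z)=\sum_{\Omega\in T}B(\Omega;z)\,h(\Omega;z^q).
\]
\end{theorem}

\begin{proof}
Take $S=\{\bzero\}$ in Lemma~\ref{lem:tiling}.
\end{proof}

In particular, $h^*(P;z)$ is a polynomial.

\section{$h^*$-Decompositions from Layers of the Cone}\label{sec:layers}

\subsection{Set-up}\label{sec:layersetup}

Fix a triangulation $T$ of $\partial P$ with denominator $q$, and a lattice point $\bal=(\ba,\ell)$ in the interior $C^\circ$ of $C$. For $\Omega\in T$, put $\boxx{\Omega'}:=\boxx{\bW_\Omega\cup\{\bal\}}$ and $B(\Omega';z):=\sigma(\boxx{\Omega'})$.

Write $C=\{\bv:f_j(\bv)\ge0\text{ for all }j\}$, with one integral linear form $f_j$ for each facet. After multiplying the forms by positive integers, we may assume that they all take the same value $M\in\Z_{>0}$ at $\bal$. Put $\by:=\bal/M$, and define the \emph{depth} of $\bv\in\R^{d+1}$ by
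\[
\rho(\bv):=\min_j f_j(\bv).
\]
Lattice points have integral depth. The sets $\partial C$ and $C^\circ$ are given by $\rho=0$ and $\rho>0$. Since $\rho(\bv+t\by)=\rho(\bv)+t$, the \emph{layer} $\rho^{-1}(t)$ equals $\partial C+t\by$.

Distinct layers are disjoint, so Lemma~\ref{lem:tiling} applies to $S=\bx+I\by$ for any $\bx\in\R^{d+1}$ and any bounded interval $I$. It gives
\begin{equation}\label{eq:slab}
(1-z^q)^d\,\sigma\bigl(\bx+\rho^{-1}(I)\bigr)=\sum_{\Omega\in T}\sigma\bigl(\bx+\boxx{\Omega}+I\by\bigr)\,h(\Omega;z^q).
\end{equation}
Moreover, $\rho^{-1}([0,M))=C\setminus(\bal+C)$, and therefore
\begin{equation}\label{eq:shell}
\sigma\bigl(\rho^{-1}([0,M))\bigr)=(1-z^\ell)\,\Ehr(P;z).
\end{equation}

\subsection{Boundary Triangulations}

We first use \eqref{eq:slab} with no shift.

\begin{theorem}\label{thm:boundary}
If $T$ is a triangulation of $\partial P$ with denominator $q$, and $\ba$ is an interior lattice point of $\ell P$ for some $\ell\in\Z_{>0}$, then
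\[
h^*(P;z)=\frac{1-z^q}{1-z^\ell}\sum_{\Omega\in T}\bigl(B(\Omega;z)+B(\Omega';z)\bigr)\,h(\Omega;z^q).
\]
\end{theorem}

\begin{proof}
Take $\bx=\bzero$ and $I=[0,M)$ in \eqref{eq:slab}. By \eqref{eq:shell}, the left side is $\frac{1-z^\ell}{1-z^q}\,h^*(P;z)$. On the right, $\boxx{\Omega}+[0,1)\bal$ is the disjoint union of $\boxx{\Omega}$ and $\boxx{\Omega'}$.
\end{proof}

Next we use \eqref{eq:slab} with a generic shift. For $k\in\Z$, let
\[
G_k(z):=(1-z^q)^d\,\sigma\bigl(\rho^{-1}(k)\bigr).
\]

\begin{prop}\label{prop:layer}
Each $G_k$ is a Laurent polynomial with nonnegative integer coefficients, and $G_k(z)=z^{qd}\,G_{-k}(1/z)$.
\end{prop}

\begin{proof}
If $|\Omega|<d$, then $\bW_\Omega\cup\{\by\}$ spans a proper subspace $H_\Omega$ of $\R^{d+1}$. Countably many proper affine subspaces cannot cover a neighborhood of $\bzero$. So we can choose $\bx$ with
\[
|f_j(\bx)|<\tfrac12\ \text{ for all }j
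\qquad\text{and}\qquad
\bx\notin\Z^{d+1}+H_\Omega\ \text{ whenever }|\Omega|<d.
\]
Let $I=(k-\frac12,k+\frac12)$. For a lattice point $\bv$, the first condition puts $\rho(\bv-\bx)$ at distance less than $\frac12$ from the integer $\rho(\bv)$. Hence $\bx+\rho^{-1}(I)$ and $\rho^{-1}(k)$ have the same lattice points. By the second condition, the terms of \eqref{eq:slab} with $|\Omega|<d$ vanish. The other terms have $h(\Omega;z^q)=1$, so
\begin{equation}\label{eq:count}
G_k(z)=\sum_{|\Omega|=d}\sigma\bigl(\bx+\boxx{\Omega}+I\by\bigr).
\end{equation}
The sets on the right are bounded, which proves the first claim.

For $|\Omega|=d$, the sum $\bc$ of the vectors in $\bW_\Omega$ is a lattice point of height $qd$, and $\bc-\boxx{\Omega}=\boxx{\Omega}$. Thus $\bv\mapsto\bc-\bv$ matches the lattice points of height $i$ in $\bx+\boxx{\Omega}+I\by$ with those of height $qd-i$ in $-\bx+\boxx{\Omega}-I\by$. Since $-\bx$ satisfies the same two conditions as $\bx$, formula \eqref{eq:count} says that the latter sets compute $G_{-k}$. This proves the second claim.
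\end{proof}

\subsection{The $a/b$-Decomposition and the Inequalities}

We abbreviate $[n]_z:=1+z+\dots+z^{n-1}$.

\begin{theorem}\label{thm:ab}
Let $P$ have denominator $q$, and put $N:=q(d+1)$ and $s:=\deg h^*(P;z)$. Let $\ell$ be the least positive integer such that $\ell P$ has an interior lattice point. Then $\ell=N-s$, and there are unique polynomials $a$ and $b$ with
\begin{gather}
[\ell]_z\,h^*(P;z)=a(z)+z^\ell b(z),\label{eq:ab}\\
a(z)=z^{N-1}a(1/z),\qquad b(z)=z^{N-1-\ell}\,b(1/z).\label{eq:sym}
\end{gather}
Their coefficients are nonnegative integers, and
\begin{equation}\label{eq:explicit}
a(z)=\frac{h^*(P;z)-z^Nh^*(P;1/z)}{1-z}\,,\qquad
b(z)=\frac{z^sh^*(P;1/z)-h^*(P;z)}{1-z}\,.
\end{equation}
\end{theorem}

\begin{proof}
In Section~\ref{sec:layersetup}, take $T$ with no new vertices and $\bal$ of the minimal height $\ell$. Multiplying \eqref{eq:shell} by $[q]_z(1-z^q)^d$ gives \eqref{eq:ab} with
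\begin{equation}\label{eq:def}
a(z):=[q]_z\,G_0(z),\qquad b(z):=z^{-\ell}\,[q]_z\sum_{0<k<M}G_k(z).
\end{equation}
By Proposition~\ref{prop:layer}, these are Laurent polynomials with nonnegative integer coefficients. The origin is the only point of $\partial C$ of height at most $0$, so $a$ is a polynomial with $a(0)=1$. Lattice points of positive depth lie in $C^\circ$ and so have height at least $\ell$. Hence $b$ is a polynomial too.

Translation by $\bal$ shows that $G_{M-k}(z)=z^\ell G_{-k}(z)$. So Proposition~\ref{prop:layer} gives
\[
G_0(z)=z^{qd}\,G_0(1/z)\qquad\text{and}\qquad G_k(z)=z^{qd+\ell}\,G_{M-k}(1/z).
\]
Since $[q]_z=z^{q-1}[q]_{1/z}$, this proves \eqref{eq:sym}. By \eqref{eq:sym}, the right side of \eqref{eq:ab} has degree $N-1$, with leading coefficient $a(0)+b(0)\ge1$. The left side has degree $s+\ell-1$, so $\ell=N-s$.

Finally, let $a$ and $b$ be any polynomials satisfying \eqref{eq:ab} and \eqref{eq:sym}. Replacing $z$ by $1/z$ in \eqref{eq:ab} and multiplying by $z^{N-1}$ gives
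\[
[\ell]_z\,z^sh^*(P;1/z)=a(z)+b(z).
\]
This and \eqref{eq:ab} are two linear equations for $a$ and $b$. Their unique solution is \eqref{eq:explicit}.
\end{proof}

By \eqref{eq:def}, the coefficients remain nonnegative after we divide $a$ and $b$ by $[q]_z$. This is the form of the theorem stated in~\cite{BajoBeck}. Below, $h^*_j=0$ for $j<0$ and for $j>s$.

\begin{theorem}\label{thm:ineq}
If $P$ has denominator $q$ and $s=\deg h^*(P;z)$, then for all $i\ge0$,
\begin{align*}
h^*_0+\dots+h^*_{i+1}&\ge h^*_{q(d+1)-1}+\dots+h^*_{q(d+1)-1-i}\,,\\
h^*_s+\dots+h^*_{s-i}&\ge h^*_0+\dots+h^*_i\,.
\end{align*}
\end{theorem}

\begin{proof}
Note that $h^*_N=0$, because $s=N-\ell<N$. By \eqref{eq:explicit}, the left side minus the right side is the coefficient of $z^{i+1}$ in $a$ for the first inequality, and the coefficient of $z^i$ in $b$ for the second. Both are nonnegative by Theorem~\ref{thm:ab}.
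\end{proof}

\begin{example}
Let $P=[-\frac12,\frac32]$, so that $q=2$ and $\ell=1$. Take $\bal=(0,1)$, $f_1=6v_1+3v_2$, and $f_2=3v_2-2v_1$, so that $M=3$. With $n$ ranging over $\Z_{\ge0}$, the first three layers are as follows.
\begin{center}
\begin{tabular}{c|c|c}
$k$ & lattice points of depth $k$ & $G_k(z)$\\ \hline
$0$ & $n(-1,2)$ and $n(3,2)$ & $1+z^2$\\
$1$ & $(1,1)+n(3,2)$ & $z$\\
$2$ & $(2,2)+n(3,2)$ & $z^2$
\end{tabular}
\end{center}
Hence $a(z)=(1+z)(1+z^2)$ and $b(z)=(1+z)^2$, and $h^*(P;z)=a(z)+z\,b(z)=1+2z+3z^2+2z^3$.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Reciprocity}

Ehrhart--Macdonald reciprocity~\cite{Macdonald}, an input to the proofs in \cite{BajoBeck,BBV,Stapledon}, now follows in one line.

\begin{corollary}
As rational functions, $\sigma(C^\circ)=(-1)^{d+1}\,\Ehr(P;1/z)$.
\end{corollary}

\begin{proof}
Since $C^\circ=C\setminus\rho^{-1}(0)$, equations \eqref{eq:def} and \eqref{eq:explicit} give
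\[
(1-z^q)^{d+1}\sigma(C^\circ)=h^*(P;z)-(1-z)\,a(z)=z^Nh^*(P;1/z).\qedhere
\]
\end{proof}

\subsection{Polytopes with Lattice Duals}

Fiset and Kasprzyk~\cite{FK} showed that $h^*(P;z)$ is palindromic when the dual of $P$ is a lattice polytope. The layers also explain the sharper statement in \cite[Theorem~5.1]{BBV}.

\begin{corollary}
Suppose that the origin is an interior point of $P$. Then the dual of $P$ is a lattice polytope if and only if $b(z)=0$.
\end{corollary}

\begin{proof}
Take $\bal=(\bzero,1)$. Let $g_j$ be the primitive integral form that is a positive multiple of $f_j$, and let $(\bp_j,c_j)$ be its coefficient vector, so that $c_j=g_j(\bal)>0$. Up to sign, the vertices of the dual are the points $\bp_j/c_j$. They are all integral exactly when every $c_j$ equals $1$. In that case we may take $M=1$, and $b=0$ by \eqref{eq:def}.

If instead some $c_j>1$, choose a lattice point $\bv$ with $g_j(\bv)=1$. After adding a large multiple of a lattice point in the relative interior of the $j$th facet of $C$, we may assume that $\bv\in C^\circ$. As $g_j(\bv-\bal)<0$, we have $0<\rho(\bv)<M$. Thus $G_{\rho(\bv)}\ne0$, and $b\neq0$ by \eqref{eq:def} and Proposition~\ref{prop:layer}.
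\end{proof}

\end{document}
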